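\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fW}{\mathfrak{W}}

\begin{document}

\title[Functional equations for Weng's zeta functions]
{A short proof of the functional equations\\ for Weng's zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Weng's zeta function for a semisimple group over $\Q$ and a maximal
  parabolic subgroup is expressed, normalizing factor included, in terms
  of the Weyl group orbit of a single parametrized line.  Komori's
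  functional equations follow at once from this expression.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

To a semisimple algebraic group $G$ over $\Q$ and a maximal parabolic
subgroup $P$, Weng \cite{Weng10} attached a zeta function of one complex
variable.  One starts from the period of an Eisenstein series, which is a
finite sum over the Weyl group, and takes its iterated residue along a
line.  The terms of the result have completed Riemann zeta functions
$\xi(ks+h)$ in their denominators, and one multiplies by the smallest
product of such factors that clears them all.

Weng conjectured that these functions have functional equations and that
their zeros lie on the axes of symmetry.  He checked the functional
equations for several groups of small rank, and Kim and Weng obtained them
for $(\mathrm{SL}(n),P_{n-1,1})$; see the account in \cite[\S1]{KKS}.  The
general case is a theorem of Komori \cite{Ko}, on which the study of the
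zeros by Ki, Komori and Suzuki \cite{KKS} is based.

Komori writes the zeta function as a quotient $Z_p/D_p$ and proves a
separate functional equation for each of the two.  For $Z_p$ he matches the
terms by an involution of the Weyl group.  The exponents in $D_p$ involve
maxima of differences of numbers of roots, and he derives their symmetry
from a chain of identities for these numbers, starting from the character
of the dual Lie algebra \cite[Lemmas 4.3, 4.4, 5.4 and 5.5]{Ko}.  The proof
for function fields in \cite[\S2.3]{Weng12} follows the same plan and
relies on the same identities.  We know of no other general proof.

In this paper we give a proof which needs none of these identities and
treats the quotient as a whole.  The point is that clearing denominators
minimally amounts to dividing by a greatest common divisor, and that the
outcome is unchanged if all the terms are first multiplied by a common
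product of $\xi$ factors.  It follows that the zeta function depends only
on the Weyl group orbit of the line along which the residue is taken
(Proposition \ref{prop:orbit}).  Both of Komori's equations then say that a
diagram automorphism carries one orbit to another.

Two elementary ingredients are Komori's: the evaluation of the residue
(Proposition \ref{prop:res}) and the identity which locates the center of
symmetry (Lemma \ref{lm:center}).  We include their proofs.  The numerator
of our formula is his $Z_p$, and his involution underlies the comparison of
the two orbits.  The common factor by which we multiply is the usual one
that makes a spherical Eisenstein series invariant under the Weyl group;
see for instance \cite[\S11.2.2]{FGKP} or \cite[\S1.6]{HS}.  What we add is
the description of the normalized function by an orbit and a greatest
common divisor.  Only standard facts about root systems and about $\xi$ are
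assumed.

Section \ref{sec:statement} contains the definitions and the statement of
the theorem, and Section \ref{sec:example} illustrates the method for
$\mathrm{SL}(3)$.  In Section \ref{sec:prelim} we attach a function to the
orbit of any line.  In Section \ref{sec:proof} we identify Weng's zeta
function with one of these and deduce the theorem.

\section{Weng's zeta functions and the main theorem}
\label{sec:statement}

We refer to \cite{Bou} for root systems.  Let $\Phi=\Phi_+\cup\Phi_-$ be
the root system of $G$, in a Euclidean space $V$ of dimension $r$, with
simple roots $\Delta=\{\alpha_1,\ldots,\alpha_r\}$, fundamental weights
$\lambda_1,\ldots,\lambda_r$ and Weyl group $W$.  We write
$\rho=\sum_j\lambda_j=\frac12\sum_{\alpha\in\Phi_+}\alpha$ and
$\Phi_w=\Phi_+\cap w^{-1}\Phi_-$.  The group $\Aut(\Delta)$ of diagram
automorphisms acts on $V$ and on the indices $1,\ldots,r$.  It normalizes
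$W$ and preserves $\Delta$, $\Phi_-$ and $\rho$, and as usual the inner
product is taken to be invariant under it.  It contains $\varpi_0=-w_0$,
where $w_0$ is the longest element of $W$.

Let the maximal parabolic subgroups $P$ and $Q$ correspond to $\alpha_p$
and $\alpha_q$.  The set $\Delta_p=\Delta\setminus\{\alpha_p\}$ is a base
of a root subsystem.  Denote by $\rho_p$ the half sum of its positive roots
and by $w_p$ the longest element of its Weyl group, and put
\begin{equation}
  c_p=2\langle\lambda_p-\rho_p,\alpha_p^\vee\rangle\in\Z.
\end{equation}
For $\alpha\in\Phi$ we consider the polynomial
\begin{equation}
  \ell_\alpha=\langle\rho+s\lambda_p,\alpha^\vee\rangle
  =\langle\lambda_p,\alpha^\vee\rangle s+\Ht\alpha^\vee\in\Z s+\Z.
\end{equation}
No coroot has height $0$, and the coroots of height $1$ are the simple
ones.  Hence, as polynomials,
\begin{equation}
  \label{eq:ell}
  \ell_\alpha\neq0\ \text{ for all }\alpha\in\Phi,
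  \qquad\qquad
  \ell_\alpha=1\iff\alpha\in\Delta_p.
\end{equation}

The function $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ satisfies
$\xi(1-s)=\xi(s)$.  It is holomorphic outside $\{0,1\}$, has a simple pole
with residue $1$ at $s=1$, and does not vanish at the integers $n\geq2$.

\begin{definition}[Periods \cite{Weng10}]
  For $\lambda=\rho+\sum_js_j\lambda_j$ with $s_j\in\mathbb{C}$, and for
  $T\in V$, let
  \begin{equation}
    \label{eq:period}
    \omega^G_\Q(\lambda;T)=\sum_{w\in W}e^{\langle w\lambda-\rho,T\rangle}
    \prod_{\alpha\in\Delta}\frac{1}{\langle w\lambda-\rho,\alpha^\vee\rangle}
    \prod_{\alpha\in\Phi_w}
    \frac{\xi(\langle\lambda,\alpha^\vee\rangle)}
         {\xi(\langle\lambda,\alpha^\vee\rangle+1)}.
  \end{equation}
  Its iterated residue at $s_j=0$ for all $j\neq p$ is a function of
  $s=s_p$, denoted by $\omega^{G/P}_\Q(s;T)$.
\end{definition}

\begin{prop}[{\cite[Proposition 2.2]{Ko}}]
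  \label{prop:res}
  Let $\fW_p=\{w\in W\mid w\Delta_p\subset\Delta\cup\Phi_-\}$.  In
  whichever order the residues are taken,
  $\omega^{G/P}_\Q(s;T)=\sum_{w\in\fW_p}R_wH_w$, where
  \begin{equation}
    \label{eq:RH}
    R_w=e^{\langle w(\rho+s\lambda_p)-\rho,T\rangle}
    \prod_{\alpha\in(w^{-1}\Delta)\setminus\Delta_p}\frac{1}{\ell_\alpha-1},
    \qquad
    H_w=\frac{\prod_{\alpha\in\Phi_w\setminus\Delta_p}\xi(\ell_\alpha)}
             {\prod_{\alpha\in\Phi_w}\xi(\ell_\alpha+1)}.
  \end{equation}
\end{prop}

The cancellation of $\xi$ factors in Weng's definition is formal and is
carried out term by term.  Accordingly, a \emph{monomial} will mean an
element of the free abelian group on the symbols $\xi(\ell)$, where
$\ell\in\Z s+\Z$ and $\ell\neq0,1$, and where $\xi(\ell)$ and $\xi(1-\ell)$
count as the same symbol.  Each monomial defines a nonzero meromorphic
function of $s$.  The $\gcd$ of a nonempty finite family of monomials is
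formed by taking the least exponent of each symbol, negative exponents
being allowed.  It commutes with every permutation of the symbols, and
\begin{equation}
  \label{eq:gcd}
  \gcd_i(m\,m_i)=m\gcd_i m_i
\end{equation}
for every monomial $m$.  In particular, all the $mH_w$ are free of
denominators if and only if $m\gcd_wH_w$ is.  The minimal factor that
clears the denominators is therefore $1/\gcd_wH_w$.  It has no denominator
itself, because $\Id\in\fW_p$ and $H_\Id=1$.

\begin{definition}[Weng's zeta functions]
  \label{def:zeta}
  \begin{equation}
    \label{eq:zeta}
    \xi^{G/P}_{\Q;o}(s;T)=\frac{\omega^{G/P}_\Q(s;T)}{\gcd_{w\in\fW_p}H_w},
    \qquad
    \xi^{G/P}_\Q(s)=\xi^{G/P}_{\Q;o}\Bigl(s-\frac{c_p+1}{2};0\Bigr).
  \end{equation}
\end{definition}

\begin{theorem}[{Functional equations \cite[Theorems 2.4 and 2.6]{Ko}}]
  \label{thm:main}
  Let $T\in V$, $\varpi\in\Aut(\Delta)$ and $q=\varpi p$.  Then
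  \begin{equation}
    \label{eq:main}
    \xi^{G/P}_{\Q;o}(-c_p-s;\varpi_0T)=\xi^{G/P}_{\Q;o}(s;T)
    =\xi^{G/Q}_{\Q;o}(s;\varpi T).
  \end{equation}
  In particular,
  $\xi^{G/P}_\Q(1-s)=\xi^{G/P}_\Q(s)=\xi^{G/Q}_\Q(s)$.
\end{theorem}

\begin{remark}
  We check that \eqref{eq:zeta} agrees with the explicit formula of
  \cite[Theorem 2.3]{Ko}, although we shall not use that formula.  Let
  $N_w(k,h)$ be the number of $\alpha\in w^{-1}\Phi_-$ with
  $\ell_\alpha=ks+h$.  For $h\geq1$ these roots are positive, so they lie
  in $\Phi_w$.  The symbols in \eqref{eq:RH} are of the form $\xi(ks+h)$
  with $k\geq0$ and $h\geq1$, and distinct such pairs $(k,h)$ give distinct
  symbols.  Only those with $h\geq2$ can occur in the denominator of $H_w$.
  Each of these occurs $N_w(k,h-1)$ times there and $N_w(k,h)$ times in the
  numerator.  Thus, as required,
  \[
    \frac{1}{\gcd_{w\in\fW_p}H_w}
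    =\prod_{k\geq0}\prod_{h\geq2}\xi(ks+h)^{M_p(k,h)},
    \qquad
    M_p(k,h)=\max_{w\in\fW_p}\bigl(N_w(k,h-1)-N_w(k,h)\bigr).
  \]
\end{remark}

\section{Example}
\label{sec:example}

For comparison with \cite[\S3]{Ko} we take $G=\mathrm{SL}(3)$, $p=1$ and
$T=0$, so that $c_1=3$.  Write $(a,b)$ for $a\lambda_1+b\lambda_2$.  The
residue is taken along the line $\rho+s\lambda_1=(s+1,1)$, whose $W$-orbit
has six members.  One of them, $(-s-1,s+2)$, comes from the element of $W$
outside $\fW_1$.  For each of the other five we form
\[
  f=\frac{1}{(a-1)(b-1)},\qquad g=\xi(-a)\xi(-b)\xi(-a-b),
\]
leaving out the factor $1/0$ or $\xi(1)$ wherever it appears.
\begin{center}
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{ccc}
    $(a,b)$ & $f$ & $g$\\
    \hline
    $(s+1,\,1)$    & $1/s$         & $\xi(2)\xi(s+2)\xi(s+3)$\\
    $(s+2,\,-1)$   & $-1/(2(s+1))$ & $\xi(s+2)\xi(s+3)$\\
    $(-s-2,\,s+1)$ & $-1/(s(s+3))$ & $\xi(s+2)^2$\\
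    $(-1,\,-s-1)$  & $1/(2(s+2))$  & $\xi(s+1)\xi(s+2)$\\
    $(1,\,-s-2)$   & $-1/(s+3)$    & $\xi(2)\xi(s+1)\xi(s+2)$\\
    \hline
  \end{tabular}
\end{center}
The residue $\omega^{G/P}_\Q(s;0)$ is $\sum fg$ divided by the $g$ of the
first row, so it singles out one member of the orbit.  The zeta function is
$\sum fg$ divided by $\gcd g=\xi(s+2)$, and it treats all the rows alike:
\[
  \xi^{G/P}_{\Q;o}(s;0)
  =\frac{\xi(2)\xi(s+3)}{s}-\frac{\xi(s+3)}{2(s+1)}-\frac{\xi(s+2)}{s(s+3)}
  +\frac{\xi(s+1)}{2(s+2)}-\frac{\xi(2)\xi(s+1)}{s+3}.
\]
The substitution $s\mapsto-3-s$, followed by the diagram automorphism
$(a,b)\mapsto(b,a)$, merely reverses the order of the rows.  It therefore
changes neither the sum nor the $\gcd$, which is the functional equation.

\section{Preliminaries}
\label{sec:prelim}

By a \emph{line} we mean a map $\gamma(s)=\mu+s\nu$, with $\mu$ and $\nu$
integral weights, such that none of the polynomials
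$\langle\gamma,\alpha^\vee\rangle$ $(\alpha\in\Phi)$ is zero.  The
parametrization is part of the data.  Let $J(\gamma)$ be the set of roots
$\alpha$ for which $\langle\gamma,\alpha^\vee\rangle$ is the constant $1$.
We define a function $f(\gamma;T)$ of $s$ and a monomial $g(\gamma)$ by
\begin{equation}
  \label{eq:fg}
  f(\gamma;T)=e^{\langle\gamma-\rho,T\rangle}
  \prod_{\alpha\in\Delta\setminus J(\gamma)}
  \frac{1}{\langle\gamma,\alpha^\vee\rangle-1},
  \qquad
  g(\gamma)=\prod_{\alpha\in\Phi_-\setminus J(\gamma)}
  \xi(\langle\gamma,\alpha^\vee\rangle).
\end{equation}
The set $O(\gamma)=\{\eta\in W\gamma\mid J(\eta)\subset\Delta\cup\Phi_-\}$
is not empty, since it contains $w\gamma$ whenever $w\gamma(0)$ is
antidominant.  So we may define a meromorphic function of $s$ by
\begin{equation}
  \label{eq:Xi}
  \Xi(\gamma;T)=\frac{\sum_{\eta\in O(\gamma)}f(\eta;T)\,g(\eta)}
                     {\gcd_{\eta\in O(\gamma)}g(\eta)}.
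\end{equation}

\begin{lemma}
  \label{lm:inv}
  Let $\gamma$ be a line.
  \begin{enumerate}
  \item $\Xi(\varpi w\gamma;\varpi T)=\Xi(\gamma;T)$ for $w\in W$ and
    $\varpi\in\Aut(\Delta)$.
  \item $\Xi(\gamma\circ\tau;T)=\Xi(\gamma;T)\circ\tau$ for
    $\tau(s)=-c-s$ with $c\in\Z$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) By definition $O(w\gamma)=O(\gamma)$.  The isometry $\varpi$
  normalizes $W$ and preserves $\Delta$, $\Phi_-$ and $\rho$, and
  $J(\varpi\eta)=\varpi J(\eta)$.  Hence
  $O(\varpi w\gamma)=\varpi O(\gamma)$,
  $f(\varpi\eta;\varpi T)=f(\eta;T)$ and $g(\varpi\eta)=g(\eta)$.

  (2) We have $J(\eta\circ\tau)=J(\eta)$, so the substitution $\tau$
  commutes with the formation of $O$, $f$ and $g$.  It permutes the symbols
  $\xi(\ell)$, so it commutes with $\gcd$ as well.
\end{proof}

By \eqref{eq:ell}, $\gamma_p(s)=\rho+s\lambda_p$ is a line, and
$J(\gamma_p)=\Delta_p$.

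\begin{lemma}[{cf.\ \cite[Lemma 4.1]{Ko}}]
  \label{lm:center}
  $\gamma_p(-c_p-s)=-w_p\gamma_p(s)$.
\end{lemma}
\begin{proof}
  Since $w_p\lambda_p=\lambda_p$, the claim is that
  $\rho+w_p\rho=c_p\lambda_p$.  We pair both sides with the simple coroots.
  For $j\neq p$ we have $w_p^{-1}\alpha_j\in-\Delta_p$, so
  $\langle\rho+w_p\rho,\alpha_j^\vee\rangle=1-1=0$.  Moreover $w_p$ sends
  the positive roots in the span of $\Delta_p$ onto their negatives and
  permutes the other positive roots.  Thus $w_p\rho=\rho-2\rho_p$, and
  $\langle\rho+w_p\rho,\alpha_p^\vee\rangle
  =2-2\langle\rho_p,\alpha_p^\vee\rangle=c_p$.
\end{proof}

\section{Proof of the functional equations}
\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
  In the term of \eqref{eq:period} indexed by $w$, the first product equals
  $\prod_{\alpha\in w^{-1}\Delta}(\langle\lambda,\alpha^\vee\rangle-1)^{-1}$.
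  Consider this term near $\lambda=\gamma_p(s)$, with $s$ outside a
  suitable discrete set.  By \eqref{eq:ell} and the properties of $\xi$
  recalled above, all its factors are holomorphic there except for the
  following, where $j\neq p$:
  \[
    1/s_j\quad\text{if }w\alpha_j\in\Delta,
    \qquad\qquad
    \xi(1+s_j)\quad\text{if }w\alpha_j\in\Phi_-.
  \]
  For each $j$ at most one of the two occurs, and it is a function of $s_j$
  alone, with a simple pole of residue $1$ at $s_j=0$.  So the iterated
  residue, in any order, vanishes unless one of them occurs for every
  $j\neq p$, that is, unless $w\in\fW_p$.  In that case it is obtained by
  deleting these factors and putting $\lambda=\gamma_p(s)$ in the others,
  which gives $R_wH_w$.
\end{proof}

\begin{prop}
  \label{prop:orbit}
  $\xi^{G/P}_{\Q;o}(\,\cdot\,;T)=\Xi(\gamma_p;T)$.
\end{prop}
\begin{proof}
  We have $J(w\gamma_p)=w\Delta_p$, and $\gamma_p(0)=\rho$ has trivial
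  stabilizer in $W$.  Hence $w\mapsto w\gamma_p$ is a bijection from
  $\fW_p$ onto $O(\gamma_p)$.  Replacing $\alpha$ by $w\alpha$ in
  \eqref{eq:fg}, we find
  \[
    f(w\gamma_p;T)=R_w,\qquad
    g(w\gamma_p)=\prod_{\alpha\in(w^{-1}\Phi_-)\setminus\Delta_p}
    \xi(\ell_\alpha).
  \]
  The set $w^{-1}\Phi_-$ arises from $\Phi_-$ by removing $-\Phi_w$ and
  adding $\Phi_w$, and $\xi(\ell_{-\alpha})$ is the same symbol as
  $\xi(\ell_\alpha+1)$.  Therefore $g(w\gamma_p)=g(\gamma_p)H_w$ as
  monomials.  By \eqref{eq:gcd} the common factor $g(\gamma_p)$ cancels in
  \eqref{eq:Xi}.  What remains is $\sum_wR_wH_w/\gcd_wH_w$, which is
  \eqref{eq:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\tau(s)=-c_p-s$.  Since $\varpi_0w_0=-\Id$, Lemma \ref{lm:center}
  says that $\gamma_p\circ\tau=\varpi_0(w_0w_p)\gamma_p$.  Also
  $\gamma_q=\varpi\gamma_p$.  Hence by Lemma \ref{lm:inv},
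  \[
    \Xi(\gamma_p;\varpi_0T)\circ\tau
    =\Xi(\varpi_0w_0w_p\gamma_p;\varpi_0T)
    =\Xi(\gamma_p;T)
    =\Xi(\gamma_q;\varpi T).
  \]
  By Proposition \ref{prop:orbit}, this is \eqref{eq:main}.  Finally
  $c_q=c_p$, because $\varpi$ carries $\lambda_p,\rho_p,\alpha_p$ to
  $\lambda_q,\rho_q,\alpha_q$.  The last assertion follows on putting $T=0$
  and replacing $s$ by $s-(c_p+1)/2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem{FGKP}
P.~Fleig, H.~P.~A.~Gustafsson, A.~Kleinschmidt and D.~Persson,
\emph{Eisenstein series and automorphic representations},
arXiv:1511.04265.

\bibitem{HS}
H.~Halawi and A.~Segal,
\emph{Poles, residues and Siegel--Weil identities of degenerate Eisenstein
series on split exceptional groups of type $E_n$}, arXiv:2312.01686.

\bibitem{KKS}
H.~Ki, Y.~Komori and M.~Suzuki,
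\emph{On the zeros of Weng zeta functions for Chevalley groups},
arXiv:1011.4583.

\bibitem{Ko}
Y.~Komori,
\emph{Functional equations of Weng's zeta functions for $(G,P)/\Q$},
Amer. J. Math. \textbf{135} (2013), no.~4, 1019--1038.
Statements are numbered as in arXiv:1011.4582.

\bibitem{Weng10}
L.~Weng, \emph{Symmetries and the Riemann hypothesis},
Algebraic and arithmetic structures of moduli spaces (Sapporo 2007),
Adv. Stud. Pure Math., vol.~58, Math. Soc. Japan, Tokyo, 2010,
pp.~173--223.

\bibitem{Weng12}
L.~Weng, \emph{Zeta functions for function fields}, arXiv:1202.3183.

\end{thebibliography}

\end{document}
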